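\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}
\theoremstyle{definition}
\newtheorem*{defin*}{Definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{exa}[theor]{Example}
\newtheorem{rem}[theor]{Remark}
\newtheorem{quest}[theor]{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Hom}{Hom}

\title{Generalized Einstein exponential sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Laurent polynomial $f$ is generalized Einstein if the Hessian of $\log f$ in logarithmic coordinates has no zeros outside $\{f=0\}$. We show that these polynomials are exactly the products of powers of linear functions in independent groups of monomials. This holds in every dimension, for arbitrary supports and complex coefficients, and also for exponential sums with complex frequencies.

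As a consequence, we classify the toric Einstein metrics induced by Hermitian forms of any signature, and answer a question of Casalis for all exponential families whose Laplace transform is a power of an exponential sum.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Compact K\"ahler--Einstein submanifolds of projective space are conjectured to be homogeneous \cite{LZ}. This is known in dimensions two \cite{CL} and three \cite{Lee}. For an orbit of a torus, the Einstein equation becomes a Monge--Amp\`ere equation for the logarithm of a Laurent polynomial. Di Scala and Sombra \cite{DS} extracted from it a divisibility condition which, unlike the equation itself, passes to the faces of the Newton polytope.

\begin{defin*}
A Laurent polynomial $f$ on $(\C^*)^n$ is {\it generalized Einstein} if its logarithmic gradient $(x_1\partial_{x_1}f/f,\ldots,x_n\partial_{x_n}f/f)$ is a local isomorphism at every point where $f\ne0$.
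\end{defin*}

The known classification results \cite{DS}, \cite{H} assume either a unimodular support, which means in particular that the toric variety is smooth, or positive coefficients together with the Einstein equation. We solve the classification problem with neither assumption. The homogeneity conjecture itself is not settled here; Section \ref{sdisc} points out where our argument needs the torus.

\subsection{Definition and examples}
An {\it exponential sum} on $\C^n$ is a finite sum $f=\sum c_ux^u$, where $x^u:=e^{\langle u,z\rangle}$, $u\in\C^n$, and $c_u\in\C$. The vectors $u$ with $c_u\neq 0$ are its {\it frequencies}. Their convex hull in $\C^n=\R^{2n}$ is its {\it Newton polytope} $\Delta(f)$. A sum with one frequency is a {\it monomial}. Laurent polynomials are the sums with frequencies in $\Z^n$. Writing $\partial_i=\partial/\partial z_i$, put
$$h_f:=\det(\partial_i\partial_j\log f),\qquad
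\mu(f):=f^{n+1}h_f=\det\begin{pmatrix}f&\partial_jf\\ \partial_if&\partial_i\partial_jf\end{pmatrix}.$$

\begin{defin}\label{defge}
An exponential sum $f$ is {\it generalized Einstein} (abbreviated as GE) if $\mu(f)\ne0$ and $\mu(f)$ divides a power of $f$ in the ring of exponential sums.
\end{defin}

For Laurent polynomials, the two definitions agree by the Nullstellensatz.

\begin{exa}\label{exa0}
1. {\it Products of simplices.} Choose a basis $u_1,\ldots,u_n$ of $\C^n$, non-zero numbers $c_1,\ldots,c_n$, a partition of $\{1,\ldots,n\}$ into blocks $I$, and positive integers $k_I$. Let
\begin{equation}\label{eqprod}
f=(\mbox{a monomial})\cdot\prod_I B_I^{k_I},\qquad B_I=1+\sum_{j\in I}c_jx^{u_j}.
\end{equation}
In the coordinates $\langle u_j,z\rangle$, the Hessian matrix of $\log f$ is block diagonal. Its blocks are $k_I(p_i\delta_{ij}-p_ip_j)$, where $p_j=c_jx^{u_j}/B_I$. Hence
\begin{equation}\label{eqhprod}
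h_f=\det(u_1,\ldots,u_n)^2\cdot\prod_{j=1}^n c_jx^{u_j}\cdot\prod_I k_I^{|I|}B_I^{-|I|-1},
\end{equation}
and $f$ is GE.

2. {\it Likelihood equations.} For a Laurent polynomial $f$, the critical points of $x^\tau/f$ are the solutions of the likelihood equations of a toric model with sufficient statistic $\tau$. The polynomial is GE if and only if these equations have no degenerate solution for any $\tau\in\C^n$.

3. {\it A trapezoid.} The polynomial $(1+x)(1+x+y)$ is not GE, since $\mu=xy(1+x)^2(2+2x+y)$. As noticed in \cite{H}, its Hessian has only a simple pole along $1+x=0$, while a binomial factor in \eqref{eqhprod} gives a double pole. Our key step is to show that such a loss in the order of a pole always forces a zero of the Hessian outside $\{f=0\}$.
\end{exa}

\subsection{Classification}

\begin{theor}\label{thmain}
An exponential sum is generalized Einstein if and only if it has the form \eqref{eqprod}. For a Laurent polynomial, the vectors $u_j$ belong to $\Z^n$.
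\end{theor}

\begin{rem}
1. For Laurent polynomials with unimodular support, this is due to Di Scala and Sombra for $n=1$ (\cite{DS}, Proposition 4.1) and to Huang for $n=2$ (\cite{H}, the bivariate classification).

2. We assume nothing about the Newton polytope. It is a part of the conclusion that it is simple, and that it has real dimension $n$ even when the frequencies are complex.

3. Huang's proof compares the edge lengths of $\Delta(f)$ and $\Delta(\mu(f))$, and he reaches higher-dimensional toric manifolds through their 2-faces. We use both ideas in Section \ref{sedges}. In \cite{H}, the poles of lowered order are dealt with by means of $(-1)$-curves on a smooth toric surface. We rule them out in all dimensions by a local argument (Proposition \ref{proppole}). It rests on the fact that a polynomial in one variable with two distinct roots has a critical point which is not a root.
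\end{rem}

\subsection{Einstein metrics}

\begin{cor}\label{corma}
Let $\lambda\in\C$. An exponential sum $f$ satisfies
\begin{equation}\label{eqma}
\det(\partial_i\partial_j\log f)=Cx^bf^{-\lambda}
\end{equation}
on some open set, for some $C\ne0$ and $b\in\C^n$, if and only if it has the form \eqref{eqprod} with $|I|+1=\lambda k_I$ for every block $I$. In particular, $\lambda$ is a positive rational number.
\end{cor}

Let a finite set $A\subset\R^n$ affinely span $\R^n$, and consider the map $z\mapsto[x^u]_{u\in A}$ from $\C^n$ to projective space. A Hermitian form $\sum c_u|X_u|^2$ with non-zero real coefficients induces the $(1,1)$-form $i\partial\bar\partial\log|f(z+\bar z)|$ on the set $f(z+\bar z)\ne0$, where $f=\sum c_ux^u$.

\begin{cor}\label{corein}
If this form is an Einstein metric of any signature on some open set, then the image of the map is a dense subset of a Segre--Veronese variety.
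\end{cor}

\begin{rem}
For real frequencies and positive coefficients, Corollary \ref{corma} is a theorem of Huang \cite{H}. The compact toric case was earlier obtained up to dimension six by Manno and Salis \cite{MS1}. Huang's proof extends the metric to a compact K\"ahler--Einstein manifold, and thus depends on positivity. Coefficients of arbitrary signs appear in the para-K\"ahler version of the problem, raised in \cite{MS2}.
\end{rem}

\subsection{Exponential families}
Consider a positive measure on $\R^n$ which is not supported in an affine hyperplane and whose Laplace transform $e^{K}$ is finite on an open set. Casalis \cite{C} asked which of the resulting natural exponential families satisfy
\begin{equation}\label{eqcas}
\det K''(\theta)=C\exp\bigl(\langle b,\theta\rangle-\lambda K(\theta)\bigr).
\end{equation}
This says that the Jeffreys prior has the form of a conjugate prior. She observed that it holds for the {\it simple quadratic} families. These are the ones whose variance $K''$, as a function of the mean $m=K'$, is a scalar multiple of $m\otimes m$ plus an affine function of $m$.

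\begin{cor}\label{corcas}
Assume that $e^K=f^t$ on an open subset of $\R^n$, where $t\in\R$ and $f$ is an exponential sum which is positive on this subset. If \eqref{eqcas} holds, then, after a linear change of variables, the family is a product of simple quadratic families.
\end{cor}

\begin{rem}
The question was answered for finitely supported measures in \cite{H}, and left open there for infinite support. Corollary \ref{corcas} covers the finite case and a part of the infinite one. For instance, it applies to the multivariate negative binomial laws, for which $f$ has coefficients of both signs and $t<0$. It also applies to laws of hyperbolic type, such as $e^K=1/\cos\theta$, for which the frequencies are not real.
\end{rem}

\subsection{The structure}
In Section \ref{svert} we expand the Hessian at the vertices of the Newton polytope and reduce the problem to real frequencies. In Section \ref{spole} we find the orders of its poles. Section \ref{sedges} compares the two computations and proves the results stated above. Section \ref{sdisc} contains examples showing the limits of the theorem, and two open questions.

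\section{Leading terms of the Hessian}\label{svert}

\subsection{Factorization}
Any finite collection of exponential sums lies in the group ring $\C[\Gamma]$ of a finitely generated subgroup $\Gamma\subset\C^n$. This is the ring of regular functions on the torus $\T=\Hom(\Gamma,\C^*)$. Thus it is factorial, and its units are the monomials. Newton polytopes add under multiplication. The {\it truncation} of $f$ to a face of $\Delta(f)$ is the sum of the terms whose frequencies lie in this face. A truncation of a product is the product of the corresponding truncations.

If $f$ is GE, then, for a sufficiently large $\Gamma$,
\begin{equation}\label{eqfact}
f=(\mbox{a monomial})\cdot\prod_iP_i^{k_i},\qquad h_f=c\,x^b\prod_iP_i^{-a_i}.
\end{equation}
Here $P_i\in\C[\Gamma]$ are pairwise non-associate irreducible elements, $k_i>0$, $a_i\in\Z$ and $c\ne0$. The frequencies of $f$ affinely span $\C^n$ over $\C$, since otherwise $h_f=0$.

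\begin{rem}\label{remder}
If $Q\ne 0$ is not a monomial, then it does not divide at least one of the sums $\partial_jQ$. Indeed, the frequencies of $\partial_jQ$ lie in $\Delta(Q)$, so the quotient $\partial_jQ/Q$ could only be a constant. Then all frequencies of $Q$ would have the same $j$-th coordinate.
\end{rem}

\subsection{Vertices}
Let $f$ be any exponential sum whose frequencies affinely span $\C^n$ over $\C$. Choose a vertex of $\Delta(f)$ and divide $f$ by the corresponding term, so that the vertex is $0$ and the constant term is $1$. The frequency closest to $0$ on an edge issuing from $0$, other than $0$ itself, is called an {\it edge vector} at this vertex. The edge vectors span $\C^n$ over $\C$.

Expand $\log f=\sum_{u\in S}\gamma_ux^u$ as a formal series with $\gamma_u\ne0$. The set $S$ lies in the semigroup generated by the non-zero frequencies of $f$. It contains every edge vector, as its first point on the respective ray.

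A real linear function $w$ on $\C^n$ is {\it admissible} if it is positive on $\Delta(f)\setminus\{0\}$ and injective on $\Gamma$. Such functions are dense among those which are non-negative on $\Delta(f)$. We call $w(u)$ the {\it weight} of $u$. Only finitely many points of $S$ have weight below a given bound.

\begin{lemma}\label{lemlead}
For every admissible $w$, there is a unique basis $\mathcal B(w)\subset S$ of $\C^n$ of minimal total weight. The sum of its elements is the exponent of the term of lowest weight in $h_f$. In particular, $h_f\ne0$.
\end{lemma}

\begin{proof}
Assume that $\mathcal B\ne\mathcal B'$ are both minimal, and that the lightest element $u$ of their symmetric difference belongs to $\mathcal B$. The expansion of $u$ in the basis $\mathcal B'$ involves some $u'\notin\mathcal B$. Replacing $u'$ with $u$ makes $\mathcal B'$ lighter, a contradiction. The second statement follows from the Cauchy--Binet formula
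$$h_f=\det\Bigl(\sum_{u\in S}\gamma_ux^u\,u\otimes u\Bigr)=\sum_{\mathcal B\subset S,\ |\mathcal B|=n}\det(\mathcal B)^2\prod_{u\in\mathcal B}\gamma_ux^u.\qedhere$$
\end{proof}

This use of the Cauchy--Binet formula goes back to \cite{KS}; see also \cite{DS}.

\begin{prop}\label{propvert}
Assume that $f$ is GE, and choose a vertex as above.

1. There are exactly $n$ edge vectors $u_1,\ldots,u_n$ at this vertex. They form the basis $\mathcal B(w)$ for every admissible $w$.

2. Every coordinate of every $u\in S$ in this basis belongs to $\{0\}\cup[1,\infty)$.
\end{prop}

\begin{proof}
Let $v_i$ be the vertex of $\Delta(P_i)$ corresponding to the chosen vertex of $\Delta(f)$. By \eqref{eqfact}, the lowest exponent of $h_f$ is $b-\sum a_iv_i$ for every admissible $w$. Thus any two bases $\mathcal B(w)$ and $\mathcal B(w')$ have the same sum, and hence the same total weight with respect to $w$. By Lemma \ref{lemlead}, they coincide. Denote this basis by $\mathcal B$.

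Given an edge vector $u$, take a linear function which is non-negative on $\Delta(f)$ and vanishes there exactly on the edge of $u$. For an admissible $w$ close to it, $u$ is the lightest element of $S$. The lightest element belongs to the minimal basis, since otherwise we could exchange it for a heavier one. So $\mathcal B$ contains all edge vectors. As they span $\C^n$, they exhaust $\mathcal B$.

Now let $u=\sum t_ju_j\in S$. The numbers $t_j$ are real and non-negative, because $S$ lies in the cone generated by the edge vectors. If $t_j\ne0$, then replacing $u_j$ with $u$ gives a basis, so $w(u)\geqslant w(u_j)$ for all admissible $w$. Letting $w$ tend to the $j$-th coordinate function, we get $t_j\geqslant1$.
\end{proof}

By Part 1, the polytope $\Delta(f)$ is simple and lies in the real span of a basis of $\C^n$. So do its summands $\Delta(P_i)$, once we divide each $P_i$ by one of its terms. The GE condition is invariant under linear changes of $z$. Therefore, {\it for the rest of the proof of Theorem \ref{thmain}, we assume that $\Gamma\subset\R^n$, and that $\Delta(f)$ is a simple $n$-dimensional polytope.}

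\subsection{Faces}
The following is proved in \cite{DS} for unimodular supports, and the same argument works in general.

\begin{lemma}\label{lemface}
The truncation of a GE sum to a face of dimension $m>0$, divided by one of its terms, is a GE sum in $m$ variables.
\end{lemma}

\begin{proof}
It suffices to consider a facet. We may assume that the last coordinate is non-negative on $\Delta(f)$ and vanishes on this facet. Grade $\C[\Gamma]$ by this coordinate. Write $f=f_0+f_1+\cdots$, where $f_0$ is the truncation and $f_1$ is the next non-zero component, of degree $g>0$.

In the Hessian matrix of $\log f=\log f_0+f_1/f_0+\cdots$, the entries of the last row and column start in degree at least $g$. So the lowest component of $h_f$ is $g^2(f_1/f_0)\,h_{f_0}$. Here $h_{f_0}$ is taken in the first $n-1$ variables, and it is non-zero by Lemma \ref{lemlead}. By \eqref{eqfact}, this component is a monomial times a product of integer powers of factors of $f_0$. Hence every irreducible factor of $f_1\cdot\mu(f_0)$ divides $f_0$.
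\end{proof}

\section{Poles of the Hessian}\label{spole}

Denote $\dim\Delta(P_i)$ by $d_i$.

\begin{prop}\label{proppole}
If $f$ is GE, then $a_i=d_i+1$ for every $i$ in \eqref{eqfact}.
\end{prop}

We prove this at the end of the section for the factor $Q=P_1$, writing $d=d_1\geqslant 1$. Choose real linear coordinates $z=(\xi,\eta)\in\C^d\times\C^{n-d}$ so that $Q$, divided by one of its terms, depends only on $\xi$.

\subsection{Curvature of an irreducible factor}
The {\it translate} of $\sum c_ux^u$ by a point $p\in\T$ is $\sum c_up(u)x^u$. Its value at $z=0$ is the value of the original sum at $p$. Translation is an automorphism of $\C[\Gamma]$ commuting with all $\partial_j$, so it preserves the exponents $k_i$ and $a_i$ in \eqref{eqfact}.

\begin{lemma}\label{lemcurv}
Replace $Q$ with its translate by a general point of the irreducible hypersurface $Y=\{Q=0\}\subset\T$. Then $Q(0)=0$, $dQ(0)\ne0$, and the second differential of $Q$ at $0$ is nondegenerate on $\ker dQ(0)\subset\C^d$.
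\end{lemma}

\begin{proof}
The first two statements follow from the choice of the point and Remark \ref{remder}. Consider the non-empty subsums of $Q$ whose frequencies lie in an affine hyperplane of $\R^d$. They are finite in number, and $Q$ divides none of them, because their Newton polytopes have dimension less than $d$. So none of them vanishes at a general point of $Y$.

It follows that the analytic hypersurface $\{Q(\xi)=0\}\subset\C^d$ contains no line $\C e$ through $0$. Indeed, the identity $Q(te)\equiv0$ would imply that, for every constant, the terms with $\langle u,e\rangle$ equal to this constant sum to zero at $\xi=0$.

Near $0$, this hypersurface is a graph $\xi_1=\varphi(\xi')$ in suitable linear coordinates. The matrix $\varphi''$ has constant rank near $0$, since the point of $Y$ is general. We have to show that this rank is $d-1$. Otherwise we get a line through $0$ from the classical linearity of the fibers of the Gauss map (see \cite{GH}), whose proof we recall.

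The map $\nabla\varphi$ is locally a submersion onto a manifold $N$. The function $\psi=\varphi-\langle\xi',\nabla\varphi\rangle$ satisfies $d\psi=-\langle\xi',d\nabla\varphi\rangle$, so it descends to $N$. The same equality confines $\xi'$, on each fiber, to an affine subspace of codimension $\dim N$. Thus the fibers are open subsets of affine subspaces, and $\varphi$ is affine on them. If $\dim N<d-1$, then the hypersurface contains a piece of a line through $0$, and hence the whole line.
\end{proof}

\subsection{Rescaling}
Group the terms of $f$ by their frequencies $\beta\in\R^{n-d}$ in the variable $\eta$. Extract from each group the highest power of $Q$ dividing it in $\C[\Gamma]$:
$$f=\sum_\beta Q(\xi)^{m_\beta}g_\beta(\xi)\,e^{\langle\beta,\eta\rangle}.$$
Since $Q$ divides $f$ and does not depend on $\eta$, all $m_\beta$ are positive. Expand every $P_i$ in the same way. Translating by a general point of $Y$, we ensure that Lemma \ref{lemcurv} applies, and that no $g_\beta$ in any of these expansions vanishes at $0$. After a complex linear change of $\xi$, we also have $dQ(0)=d\xi_1$.

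For $s\in\R^{n-d}$, put
$$\rho=\min_\beta\,(m_\beta+\langle s,\beta\rangle),\qquad
G(q,\eta)=\sum_{m_\beta+\langle s,\beta\rangle=\rho}g_\beta(0)\,q^{m_\beta}e^{\langle\beta,\eta\rangle}.$$
This is a polynomial in $q$, divisible by $q$. Define $\rho_i$ and $G_i$ for $P_i$ likewise.

Given $(q,\eta)$ and a small real $\eps>0$, let $\xi_\eps=O(\eps)$ be the point of the $\xi_1$-axis at which $Q=\eps q$. Put $z_\eps=(\xi_\eps,\eta+s\log\eps)$. As $\eps\to0$, we have
\begin{equation}\label{eqlimP}
\eps^{-\rho}f(z_\eps)\to G(q,\eta),\qquad\eps^{-\rho_i}P_i(z_\eps)\to G_i(q,\eta).
\end{equation}
In particular, $G$ equals $\prod G_i^{k_i}$ up to a monomial in $\eta$.

Denote by $h_G$ the Hessian determinant of $\log G$ in the variables $\eta$ alone. For $d=n$, it equals $1$.

\begin{lemma}\label{lemscale}
There is a constant $C\ne0$ such that, whenever $G(q,\eta)\ne0$,
\begin{equation}\label{eqlimh}
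\lim_{\eps\to0}\eps^{d+1}h_f(z_\eps)=\frac Cq\cdot\Bigl(\frac{\partial_qG}{G}\Bigr)^d\cdot h_G.
\end{equation}
\end{lemma}

\begin{proof}
We can write
$$\log f(\xi,\eta+s\log\eps)=\rho\log\eps+\Phi^\eps(Q(\xi)/\eps,\xi,\eta),$$
$$\Phi^\eps(q,\xi,\eta)=\log\sum_\beta\eps^{m_\beta+\langle s,\beta\rangle-\rho}g_\beta(\xi)\,q^{m_\beta}e^{\langle\beta,\eta\rangle}.$$
Near $(q,0,\eta)$, the functions $\Phi^\eps$ converge with all their derivatives. The restriction of the limit to $\xi=0$ is $\Phi=\log G$.

Let the indices $j,l$ run over $2,\ldots,d$. At $\xi_\eps$ we have $\partial_1Q=1+O(\eps)$ and $\partial_jQ=O(\eps)$. By the chain rule, the second derivatives of $\Psi=\log f$ at $z_\eps$ are
$$\begin{array}{lll}
\Psi_{11}=\eps^{-2}(\Phi_{qq}+o(1)),&\Psi_{1j}=O(\eps^{-1}),&\Psi_{1\eta}=\eps^{-1}(\Phi_{q\eta}+o(1)),\\[1ex]
\Psi_{jl}=\eps^{-1}(\Phi_q\,\partial_j\partial_lQ(0)+o(1)),&\Psi_{j\eta}=O(1),&\Psi_{\eta\eta}=\Phi_{\eta\eta}+o(1).
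\end{array}$$
Multiply the first row and column of this matrix by $\eps$, and the next $d-1$ rows and columns by $\sqrt\eps$. The entries $(1,j)$ and $(j,\eta)$ then tend to zero, so
$$\lim_{\eps\to0}\eps^{d+1}h_f(z_\eps)=\det(\partial_j\partial_lQ(0))\cdot\Phi_q^{d-1}\cdot\det\begin{pmatrix}\Phi_{qq}&\Phi_{q\eta}\\ \Phi_{\eta q}&\Phi_{\eta\eta}\end{pmatrix}.$$
The first factor is non-zero by Lemma \ref{lemcurv}.

To compute the last factor, note that $q\Phi_q+\langle s,\Phi_\eta\rangle=\rho$ by the definition of $G$. Differentiating this identity, we see that the combination of the rows with coefficients $(q,s)$ equals $(-\Phi_q,0,\ldots,0)$. Hence the last factor is $-\Phi_qh_G/q$.
\end{proof}

A weighted rescaling of the Einstein equation is also used in \cite{Lee}. What matters for us is the factor $\partial_qG$ in the limit.

\subsection{Proof of Proposition \ref{proppole}}
The vectors $\beta$ occurring in $f$ affinely span $\R^{n-d}$. So the lower convex hull of the points $(\beta,m_\beta)$ has a face of dimension $n-d$. Choose $s$ so that $m_\beta+\langle s,\beta\rangle$ is minimal on this face. Then the vectors $\beta$ occurring in $G$ also affinely span $\R^{n-d}$. Thus $h_G$ is not identically zero, by Lemma \ref{lemlead}. Neither is $\partial_qG$, because $q$ divides $G$.

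On the other hand, \eqref{eqfact} and \eqref{eqlimP} give
$$h_f(z_\eps)=\eps^{\sigma}\Bigl(c'e^{\langle b',\eta\rangle}\prod_iG_i^{-a_i}+o(1)\Bigr),\qquad\sigma=\langle s,b'\rangle-\sum_ia_i\rho_i,$$
where $c'\ne0$ and $b'$ is the $\eta$-component of $b$. Comparing this with \eqref{eqlimh} at a general point $(q,\eta)$, we get $\sigma=-d-1$. It follows that the limit \eqref{eqlimh} is non-zero at {\it every} point where $G\ne0$. Since $h_G$ is finite at such points,
$$G(q,\eta)\ne0\quad\Longrightarrow\quad\partial_qG(q,\eta)\ne0.$$

A polynomial in $q$ with $N$ distinct roots has $N-1$ critical points outside its roots, counted with multiplicities. So, for general $\eta$, the polynomial $G(\cdot,\eta)$ has no roots besides $q=0$. This means that all terms of $G$ have the same $m_\beta$, and therefore the same $\langle s,\beta\rangle$. As these $\beta$ affinely span $\R^{n-d}$, we conclude that $s=0$.

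For $s=0$, the number $\rho_i$ is the multiplicity of $Q$ in $P_i$. Thus $\rho_1=1$, and $\rho_i=0$ for $i>1$. The equality $\sigma=-d-1$ becomes $a_1=d+1$. \hfill$\square$

\section{Lengths of edges}\label{sedges}

Let $f$ be GE, and consider the polytope
$$\Pi=\sum_i(d_i+1)\Delta(P_i)-b.$$
It has the same normal fan as $\Delta(f)$. So we can assign to each of its vertices the edge vectors of the corresponding vertex of $\Delta(f)$.

By \eqref{eqfact} and Proposition \ref{proppole}, the lowest exponent of $h_f$ at a vertex $v$ of $\Pi$ is $-v$. Lemma \ref{lemlead} and Proposition \ref{propvert} compute the same exponent in terms of the edge vectors $u_1,\ldots,u_n$ at $v$. Hence
\begin{equation}\label{eqvertex}
v=-(u_1+\cdots+u_n).
\end{equation}

\subsection{Segments}
\begin{lemma}\label{lemone}
Theorem \ref{thmain} holds for $n=1$.
\end{lemma}

\begin{proof}
Normalize $f$ and all $P_i$ to have lowest term $1$. Put $B=\prod P_i$, $\Delta(B)=[0,D]$ and $\Delta(f)=[0,D']$. Let $u$ and $-u'$ be the edge vectors at the two ends of $\Delta(f)$. By \eqref{eqvertex}, we have $\Pi=[-u,u']$, so $u+u'=2D$.

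The function $E=Bf'/f$ is an exponential sum with frequencies in $[0,D]$. Its lowest frequency is $u$, so $u\leqslant D$. The highest frequency of $E-D'B$ is $D-u'$, so $u'\leqslant D$. Thus $u=u'=D$.

It follows that $E$ is a multiple of $x^u$, and $E-D'B$ is a constant. Therefore $B=1+cx^u$ and $f'/f=D'cx^u/B$, that is, $f=B^{D'/u}$. The exponent is an integer, since it is the order of a zero of $f$.
\end{proof}

Return to arbitrary $n$. Consider an edge of $\Pi$ from $v$ to $v'=v+Lu_1$. By Lemmas \ref{lemface} and \ref{lemone}, the corresponding truncation of $f$ is $(1+cx^{u_1})^k$ up to a monomial. In particular, $-u_1$ is an edge vector at $v'$.

Let $\ell_i\geqslant0$ be the length of the corresponding face of $\Delta(P_i)$, measured in units of $u_1$. The binomial $1+cx^{u_1}$ is squarefree, so it divides the product of the truncations of the $P_i$. Hence
\begin{equation}\label{eqlength}
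L=\sum_i(d_i+1)\ell_i,\qquad\sum_i\ell_i\geqslant1.
\end{equation}
If $\sum\ell_i=1$, then this product equals $1+cx^{u_1}$ up to a monomial.

The other edge vectors $u_2',\ldots,u_n'$ at $v'$ can be numbered so that $u_j'$ lies in the plane of $u_1$ and $u_j$. Subtracting the equalities \eqref{eqvertex} for $v$ and $v'$, we find real numbers $r_j$ such that
\begin{equation}\label{eqturn}
u_j'=u_j-r_ju_1,\qquad L=2+r_2+\cdots+r_n.
\end{equation}

\subsection{Polygons}
\begin{lemma}\label{lemtwo}
The 2-face at $v$ spanned by $u_1$ and $u_j$ is either a parallelogram, and then $r_j=0$, or a triangle, and then $r_j=1$.
\end{lemma}

\begin{proof}
The edge vectors in a face depend only on the truncation of $f$ to this face. So we may assume $n=2$ by Lemma \ref{lemface}.

Then \eqref{eqlength} gives $L\geqslant2$, and \eqref{eqturn} gives $r_2\geqslant0$. This means that the two angles adjacent to any side of the polygon sum to at most $\pi$. For a polygon with $N$ sides, we get $2(N-2)\pi\leqslant N\pi$. So $N\leqslant4$, and for $N=4$ it is a parallelogram with $r_2=0$.

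In a triangle, the edge vectors at the two ends of the side opposite to $v$ have the form $u_2-r_2u_1$ and $u_1-r'u_2$. Their sum is zero, so $r_2=1$.
\end{proof}

\subsection{Proof of Theorem \ref{thmain}}
One implication is Example \ref{exa0}.1. For the other, fix a vertex $v$ of $\Pi$. Normalize $f$ and all $P_i$ so that their terms at the corresponding vertices equal $1$. Then
$$f=\prod_iP_i^{k_i},\qquad\Pi_0:=\Pi-v=\sum_i(d_i+1)\Delta(P_i).$$
Let $t_1,\ldots,t_n$ be the coordinates in the basis of edge vectors at $v$. They are non-negative on $\Pi_0$.

\vspace{1ex}
i) {\it The blocks.} Write $j\sim l$ if $j=l$, or if $u_j$ and $u_l$ span a triangular face. Put $N_j=\{l\,|\,l\sim j\}$. By \eqref{eqturn} and Lemma \ref{lemtwo}, the $j$-th edge of $\Pi_0$ ends at $L_ju_j$, where $L_j=|N_j|+1$. The edge vectors at this endpoint are $-u_j$, the vectors $u_l-u_j$ for $l\in N_j\setminus\{j\}$, and the vectors $u_l$ for $l\notin N_j$. Therefore
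\begin{equation}\label{eqineq}
\sum_{l\in N_j}t_l\leqslant L_j\quad\mbox{on }\Pi_0.
\end{equation}
Moreover, $j\sim l$ implies $L_j=L_l$, since the third side of the triangle is parallel to $u_l-u_j$.

If we had $l\sim j\sim l'$ and $l\not\sim l'$, then the parallelogram spanned by $u_l$ and $u_{l'}$ would have the vertex $L_j(u_l+u_{l'})$. This contradicts \eqref{eqineq}. So $\sim$ is an equivalence relation.

For each of its classes $I$, put $\sigma_I=\conv(0,u_j\,|\,j\in I)$. By \eqref{eqineq},
\begin{equation}\label{eqincl}
\Pi_0\subset\sum_I(|I|+1)\sigma_I,
\end{equation}
and the face of $\Pi_0$ spanned by the vectors $u_j$, $j\in I$, is the simplex $(|I|+1)\sigma_I$.

\vspace{1ex}
ii) {\it The factors.} Minkowski summands of a simplex are points or are homothetic to it. So the face of $\Delta(P_i)$ corresponding to $(|I|+1)\sigma_I$ is $\ell_i\sigma_I$ for some $\ell_i\geqslant0$. Put $J_I=\{i\,|\,\ell_i>0\}$. For $i\in J_I$ we have $d_i\geqslant|I|$, so \eqref{eqlength} gives
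$$|I|+1=\sum_{i\in J_I}(d_i+1)\ell_i\geqslant(|I|+1)\sum_{i\in J_I}\ell_i\geqslant|I|+1.$$
Thus $\sum\ell_i=1$, and for $i\in J_I$ we have $d_i=|I|$, that is, $\Delta(P_i)=\ell_i\sigma_I$. In particular, the sets $J_I$ are disjoint.

The summands $(d_i+1)\Delta(P_i)$ with $i\in\bigcup J_I$ already add up to the right hand side of \eqref{eqincl}. So $f$ has no other irreducible factors.

\vspace{1ex}
iii) {\it The exponents.} Put $B_I=\prod_{i\in J_I}P_i$, so that $\Delta(B_I)=\sigma_I$. Truncate to the edge of some $u_j$ with $j\in I$. Since $\sum\ell_i=1$, the truncation of $B_I$ is the squarefree binomial $1+c_jx^{u_j}$. The truncation of $f$ is a power of this binomial, say the $k_I$-th one. None of the truncations of $P_i$, $i\in J_I$, is a monomial. Hence $k_i=k_I$ for all $i\in J_I$, and $f=\prod B_I^{k_I}$.

\vspace{1ex}
iv) {\it The frequencies.} The series $\log B_I$ for distinct $I$ have no common exponents, so all their exponents occur in $\log f$. By Proposition \ref{propvert}.2, the coordinates of these exponents belong to $\{0\}\cup[1,\infty)$. This set is closed under addition, so the same holds for the frequencies of $B_I=\exp\log B_I$.

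The only points of $\sigma_I$ with this property are its vertices. Thus $B_I=1+\sum_{j\in I}c_jx^{u_j}$, as required. Finally, the vectors $u_j$ are differences of frequencies of the original sum, so they are integral for a Laurent polynomial. \hfill$\square$

\subsection{Deducing the corollaries}
{\it Proof of Corollary \ref{corma}.} Equation \eqref{eqma} implies that $h_f\ne0$ and
$$\partial_jh_f/h_f=b_j-\lambda\,\partial_jf/f$$
in the field of fractions of $\C[\Gamma]$. Suppose that an irreducible factor $Q$ of $\mu(f)$ does not divide $f$. By Remark \ref{remder}, the left hand side has a pole along $Q=0$ for some $j$, while the right hand side has none. This contradiction shows that $f$ is GE, and Theorem \ref{thmain} applies. Comparing \eqref{eqma} with \eqref{eqhprod} gives the condition on $k_I$, and also the converse. \hfill$\square$

\vspace{1.5ex}
{\it Proof of Corollary \ref{corein}.} The Einstein equation says that $\log|h_f|+\lambda\log|f|$ is an affine function of $z+\bar z$, which is \eqref{eqma}. So $f$ has the form \eqref{eqprod}. Its set of frequencies $A$ is then a translate of the set of all $\sum t_ju_j$ with non-negative integers $t_j$ satisfying $\sum_{j\in I}t_j\leqslant k_I$ for every $I$. In the coordinates $x^{u_j}$, these are the monomials of the Segre--Veronese embedding of $\prod_I\mathbb{CP}^{|I|}$ of multidegree $(k_I)$. \hfill$\square$

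\vspace{1.5ex}
{\it Proof of Corollary \ref{corcas}.} Since $K''$ is positive definite, $t\ne0$. By Corollary \ref{corma}, the function $K$ equals $\sum_I\kappa_I\log B_I$ up to an affine summand, where $\kappa_I=tk_I$. Let $V_I$ be the complex span of the vectors $u_j$, $j\in I$. Complex conjugation preserves $\Delta(f)$, which is a product of simplices, so it permutes the spaces $V_I$.

Suppose that $\overline{V_I}\ne V_I$. Take a vector $\zeta\ne0$ annihilated by all $V_J$ with $J\ne I$. Every $V_J$ then annihilates $\zeta$ or $\bar\zeta$, so $K''(\zeta,\bar\zeta)=0$. This contradicts positive definiteness.

Hence all $V_I$ are real. After a real linear change of variables, $K$ is a sum of functions of disjoint groups of variables, and the measure is a product. For the factor corresponding to $I$, put $p_j=c_jx^{u_j}/B_I$. Its mean and variance are
$$m=\mbox{const}+\kappa_I\sum_{j\in I}p_ju_j,\qquad\kappa_I\sum_{j\in I}p_j\,u_j\otimes u_j-\kappa_I\Bigl(\sum_{j\in I}p_ju_j\Bigr)^{\otimes2}.$$
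The numbers $p_j$ are affine functions of $m$. So the variance is $-m\otimes m/\kappa_I$ plus an affine function of $m$. \hfill$\square$

\section{Discussion}\label{sdisc}

\begin{exa}\label{exalim}
1. The rational function $f=1+y/(1+x)^m$ with $m\geqslant 1$ has
$$h_f=-\frac{m\,xy^2(1+x)^{m-2}}{((1+x)^m+y)^3},$$
with no zeros in the torus outside the zeros and poles of $f$. So Theorem \ref{thmain} does not extend literally to negative multiplicities $k_i$. The argument of Section \ref{spole} fails, because a rational function of $q$ with a zero and a pole may have no critical points.

2. If $g(z_2,\ldots,z_n)$ is a polynomial, then $f=z_1+g$ has $h_f=-\det g''/f^{n+1}$. So a classification of GE sums with polynomial coefficients would include a classification of polynomials with non-zero constant Hessian.

3. The discriminant $f$ of the binary cubic, as a polynomial on $\C^4$, has $h_f=\mbox{const}/f^2$. The second fundamental form of $\{f=0\}$ has rank $1$. For a factor of a GE exponential sum, this rank is $d-1$, so Proposition \ref{proppole} would give a pole of order $3$.
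\end{exa}

\subsection{Rational potentials}
The function in Example \ref{exalim}.1 does not satisfy the Einstein equation.

\begin{quest}
Does Corollary \ref{corma} hold for quotients of exponential sums, if we allow all the exponents $k_I$ to change sign simultaneously?
\end{quest}

\subsection{Beyond tori}
The Fubini--Study potential of a projective manifold $X$ extends to $X\times\overline X$ as the logarithm of a bilinear pairing $F$. If the induced metric is Einstein, then the mixed Hessian of $\log F$ has no zeros outside $\{F=0\}$.

Our proof uses the torus to find a rescaling in which the Hessian stays nondegenerate: every face of the top dimension in the lower convex hull gives one. For polynomial coefficients, Example \ref{exalim}.3 shows that the conclusion about the order of the pole can fail.

\begin{quest}
For a compact K\"ahler--Einstein submanifold $X$ of projective space, is the inverse of the mixed Hessian matrix of $\log F$ regular along $\{F=0\}$?
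\end{quest}

A positive answer would turn the inverse metric into a holomorphic section of $T_X\boxtimes T_{\overline X}$. Then $T_X$ would be generated by global sections, and the homogeneity conjecture would follow.

\end{document}
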